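\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\cB}{\mathbf{B}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cI}{\mathbf{I}}
\newcommand{\cK}{\mathbf{K}}
\newcommand{\cM}{\mathbf{M}}
\newcommand{\cW}{\mathbf{W}}
\newcommand{\Bas}{\mathfrak{B}}
\newcommand{\Gd}{\mathcal{G}}
\newcommand{\rb}{\to_\beta^{*}}
\newcommand{\rw}{\to_{\mathrm{w}}^{*}}
\newcommand{\sw}{\to_{\mathrm{w}}}
\newcommand{\sh}{\to_{\mathrm{h}}}
\newcommand{\st}{\to_{\bullet}}
\newcommand{\rt}{\to_{\bullet}^{*}}
\newcommand{\tk}{\mathord{\bullet}}
\newcommand{\fv}{\mathrm{fv}}

\begin{document}

\title{No Turing Without a Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{On Fixed-Point Combinators in Permutation-Free Combinatory Logic}
\institute{}
\maketitle

\begin{abstract}
A fixed-point combinator $\Theta$ is \emph{of Turing type} if $\Theta x$
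reduces to $x(\Theta x)$. Imamura asked whether one can be built from $\cB$,
$\cW$ and $\cI$. We prove that it cannot, even if arbitrary order-preserving
combinators are added, and even up to $\beta$-conversion. We first show that a
fixed-point combinator over such a basis, applied to $x$, reduces to a
\emph{guarded} term, one in which every abstraction has head variable $x$. We
then attach numerical grades to the guards, and deduce that no combinator of
Turing type has this property. In particular, Curry's combinator is not
convertible to any combinator of Turing type. Conversely, adding to $\cB$,
$\cW$, $\cK$ any permuting combinator that does not duplicate makes one
definable.
\end{abstract}

\section{Introduction: The Price of Unfolding by Reduction}

Recursion in combinatory logic requires the ability to duplicate an argument.
We show that making the recursion equation hold \emph{by reduction} also
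requires the ability to exchange two arguments.

\subsubsection{Two Kinds of Fixed-Point Combinators.}

A closed $\lambda$-term $Y$ is a \emph{fixed-point combinator} if
$Yx =_\beta x(Yx)$ for a variable $x$. It is \emph{of Turing type}, or
\emph{reducing}, if $Yx \rb x(Yx)$. The standard examples~\cite{Bar84} are
Curry's and Turing's combinators,
\[
  Y_{\mathrm{C}} = \lambda f.(\lambda z.f(zz))(\lambda z.f(zz)),
  \qquad
  Y_{\mathrm{T}} = (\lambda zf.f(zzf))(\lambda zf.f(zzf)),
\]
of which only the second is of Turing type.

Which fragments of combinatory logic contain a fixed-point combinator has been
studied since Smullyan~\cite{Smu85}. A combinator of Statman, discussed by
McCune and Wos~\cite{MW87}, shows that $\cB$ and $\cW$ suffice. For $\cB$ and
$\cM$, Smullyan's question was answered negatively by Imamura~\cite{Ima26a}. In
a sequel~\cite[\S6]{Ima26b}, Imamura asks whether the $\cB\cW\cI$-fragment has
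a fixed-point combinator of Turing type. He also asks how the existence of such
combinators depends on the reduction rules, and in particular on their
permutative effects.

\subsubsection{From Order to Guards, and from Guards to Grades.}

Call a combinator \emph{monotone} if its rule never changes the order of its
arguments. It may regroup, duplicate and erase them. Our main result is the
following.

\begin{theorem}\label{thm:main}
No applicative combination of monotone combinators is $\beta$-convertible to a
fixed-point combinator of Turing type.
\end{theorem}

As $\cB$, $\cW$ and $\cI$ are monotone, this answers Imamura's first question.
The theorem is stronger than the question requires in two respects. Erasing
combinators are allowed, and the term of Turing type may be any $\lambda$-term
in the conversion class, however it is written.

In Section~\ref{sec:guards} we show that a fixed-point combinator over a
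monotone basis, applied to $x$, reduces to a finite term all of whose
abstractions have the form $\lambda\vec u.\,x\vec N$. We call these head
occurrences of $x$ \emph{guards}. In Section~\ref{sec:grades} we give each
occurrence of $x$ a \emph{grade}, which increases when that occurrence is
itself passed as an argument. The grade of a guard never changes. A combinator
of Turing type, on the other hand, passes $x$ to a new copy of itself at every
unfolding, and so produces unbounded grades. By confluence, these two
behaviours cannot occur in one conversion class.

Section~\ref{sec:bases} concludes the proof and gives a converse. This answers
Imamura's general question for all extensions of $\{\cB,\cW,\cK\}$ by
combinators that are monotone or non-duplicating. We do not answer it for
arbitrary bases.

\subsubsection{Related Work.}

Early non-existence results for combinators are due to Statman~\cite{Sta93}.
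The closest recent work is Imamura's~\cite{Ima26a,Ima26b}. His invariant
separates $Yx$ from $x(Yx)$ in the $\cB\cM\cI$-fragment. No such separation is
possible for $\cB\cW\cI$, which has fixed-point combinators.

Our grades are a numerical coarsening of L\'evy's labels~\cite{Lev76}. The idea
of telling fixed-point combinators apart by recording reduction steps is due to
Endrullis, Hendriks, Klop and Polonsky~\cite{EHKP14,EHKP17}, and our ticked
calculus is a variant of their clocked $\lambda$-calculus. Their clocks count
the steps between consecutive nodes of a B\"ohm tree. Our ticks are placed on
the argument of a redex, which lets us separate a guarded term from all
combinators of Turing type at once.

\section{Guarded Terms \emph{via} Monotone Rules}\label{sec:guards}

We fix our conventions on bases (\S\ref{ssec:bases}), establish the closure
properties of guarded terms (\S\ref{ssec:guarded}), and prove that monotone
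bases produce such terms (\S\ref{ssec:monotone}).

\subsection{Bases of Proper Combinators}\label{ssec:bases}

We use the notation of~\cite{Bar84}, and write $X^p(N)$ for
$X(X(\cdots(XN)))$ with $p$ copies of $X$. The \emph{leaf word} of an
applicative term lists its variables and constants from left to right.

\begin{definition}[Combinators]
A \emph{proper combinator} is a constant $P$ with a rule $Pz_1\cdots z_n\to R$,
where $n\geq1$ and $R$ is an applicative term over $z_1,\dots,z_n$. Let
$z_{i_1}\cdots z_{i_l}$ be the leaf word of $R$. Then $P$ is \emph{monotone} if
$i_1\leq\dots\leq i_l$, and \emph{permuting} otherwise. It is \emph{affine} if
$i_1,\dots,i_l$ are pairwise distinct.
\end{definition}

Among the following combinators, only $\cC$ is permuting:
\begin{align*}
  \cB abc&\to a(bc), & \cW ab&\to abb, & \cK ab&\to a,\\
  \cC abc&\to acb, & \cM a&\to aa, & \cI a&\to a.
\end{align*}

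A \emph{basis} $\Bas$ is a set of proper combinators. It is monotone if all its
members are. A \emph{$\Bas$-term} is an applicative term over $\Bas$ and
variables, and \emph{weak reduction} $\sw$ applies a rule anywhere in such a
term. We also read $P$ as $\lambda z_1\cdots z_n.R$, so that $\Bas$-terms are
$\lambda$-terms and weak reductions are $\beta$-reductions.

A \emph{head step} has the form
$Pt_1\cdots t_n\vec u \sh R[\vec t/\vec z\,]\,\vec u$. Head steps are
deterministic and stable under substitution. A $\Bas$-term with no head step
either has a variable at its head or is \emph{stuck}, that is, consists of a
combinator with too few arguments. Instances of stuck terms are stuck, so we
have the following.

\begin{lemma}\label{lem:head}
Let $\sigma$ substitute $\Bas$-terms for variables. If $s\sigma$ reaches a
variable-headed term in $n$ head steps, then $s$ reaches a variable-headed term
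$s_0$ in $n_0\leq n$ head steps, and $s_0\sigma$ performs the remaining $n-n_0$
steps.
\end{lemma}

\subsection{Guarded Terms}\label{ssec:guarded}

Bound variables are always taken distinct from the free variables under
discussion.

\begin{definition}[Guards]
A $\lambda$-term is \emph{$x$-headed} if it has the form
$\lambda\vec u.\,x\vec N$, where either sequence may be empty. It is
\emph{$x$-guarded} if every abstraction occurring in it is $x$-headed. The head
occurrence of $x$ in such an abstraction is its \emph{guard}. We write $\Gd_x$
for the set of terms that are both $x$-guarded and $x$-headed.
\end{definition}

\begin{example}\label{ex:statman}
Statman's combinator is $Y=\cB(\cW\cW)(\cB\cW(\cB\cB\cB))$. With
$u=\cW(\cB(\cB x))$, we have
\[
  Yx\rw \cW\cW u\rw uuu\sw \cB(\cB x)uuu\rw x(uuu).
\]
Since $u\rb\lambda ab.\,x(aab)$, the term $Yx$ has an $x$-guarded reduct. So
does $Y_{\mathrm{C}}x$, after one step.
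\end{example}

\begin{lemma}[Closure properties]\label{lem:closure}
\begin{enumerate}
\item If $G$ and $H$ are $x$-guarded and $z\neq x$, then $GH$ and $G[H/z]$ are
  $x$-guarded. Both $x$-guardedness and $x$-headedness are preserved by
  $\beta$-reduction.
\item If $G\in\Gd_v$ and $E\in\Gd_y$, then $G[E/v]$ has a $\beta$-reduct in
  $\Gd_y$.
\item Suppose $Ez_1\cdots z_m\rb G$, where the $z_i$ are distinct and not free
  in $E$. Then $E$ has a $\beta$-reduct $E'$ with $\fv(E')\subseteq\fv(G)$. If
  $G\in\Gd_y$ and $y$ is none of the $z_i$, we may take $E'\in\Gd_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Application creates no abstraction. An abstraction of $G[H/z]$ lies in a
copy of $H$ or is an instance of an abstraction of $G$, so it is $x$-headed.
Hence the contractum of an $x$-guarded redex is $x$-guarded. Any redex of a term
$\lambda\vec u.\,x\vec N$ lies in some $N_i$, so this term remains $x$-headed.
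This applies in particular to the abstractions surrounding a contracted redex.

(2) We show by induction on a $v$-guarded term $G$ that $G[E/v]$ has a
$y$-guarded reduct, which is $y$-headed if $G$ is $v$-headed. If $G$ is not
$v$-headed, it is a variable other than $v$ or an application, and we conclude
by the induction hypothesis and~(1). Otherwise $G=\lambda\vec u.\,v\vec N$. Let
$N_i'$ be a $y$-guarded reduct of $N_i[E/v]$. Then $E\vec N'$ is $y$-guarded.
Since $E$ is $y$-headed, contracting the head redexes of $E\vec N'$ gives a
term $H\in\Gd_y$. The required reduct is $\lambda\vec u.H$.

(3) By iteration it suffices to treat $m=1$. If the reduction never contracts
the root application, then $G=E'z_1$ with $E\rb E'$. Otherwise
$E\rb\lambda z_1.N$ with $N\rb G$, and we take $E'=\lambda z_1.G$. In both
cases $E'$ has the stated properties. \qed
\end{proof}

\subsection{Monotonicity Implies Guardedness}\label{ssec:monotone}

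Duplicating a compound argument moves combinators to the right of $x$, as in
the term $uuu$ of Example~\ref{ex:statman}. Monotonicity therefore does not keep
the leaves of a term in order. To get around this, we replace compound
arguments by variables before each head step and analyse them separately.

Call a $\Bas$-term \emph{sorted} if its leaf word consists of combinators
followed by pairwise distinct variables. Either part may be empty.

\begin{lemma}\label{lem:sorted}
Let $\Bas$ be monotone, and let $t$ be a sorted $\Bas$-term that reaches a term
with head variable $y$ in $n$ head steps. Then $t$ has a $\beta$-reduct in
$\Gd_y$ containing none of the variables that precede $y$ in $t$.
\end{lemma}

\begin{proof}
We use lexicographic induction on $n$ and the number of variables of $t$. If
$t$ contains no combinator, then $y$ is its leftmost leaf and $t$ itself will
do. Otherwise
\[
  t=D\,E\,V_1\cdots V_p,
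\]
where $D$ is closed, $E$ is the first argument containing a variable, and the
$V_i$ contain only variables. Take fresh variables $v_0,\dots,v_p$ and put
$s=Dv_0v_1\cdots v_p$. By Lemma~\ref{lem:head}, $s$ reaches a term headed by
some $v_i$ in $n_0$ steps, where $1\leq n_0\leq n$. We claim that
\begin{equation}\label{eq:generic}
  s\rb G_0\quad\text{for some }G_0\in\Gd_{v_i}\text{ with }
  \fv(G_0)\subseteq\{v_i,\dots,v_p\}.
\end{equation}

To prove this, let $s\sh s'$. The arguments of the head combinator of $s$ are
closed terms followed by $v_0,\dots,v_p$. By monotonicity, the leaf word of
$s'$ consists of combinators followed by a word in $v_0^*v_1^*\cdots v_p^*$.
Giving distinct names to the variable occurrences, we write $s'=s''\theta$,
where $s''$ is sorted and $\theta$ is an order-preserving map from its
variables to $v_0,\dots,v_p$. By Lemma~\ref{lem:head}, $s''$ reaches a head
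variable $y''$ in fewer than $n$ steps, and $\theta(y'')=v_i$. The induction
hypothesis gives a reduct $G''\in\Gd_{y''}$ of $s''$ with no variable preceding
$y''$. Then $G_0=G''\theta$ satisfies~\eqref{eq:generic}.

\smallskip\noindent
\emph{Case $i\geq1$.} Here $y$ is the leftmost leaf of $V_i$, so
$V_i\in\Gd_y$. We have $t\rb G_0[V_i/v_i,\dots,V_p/v_p]$. By
Lemma~\ref{lem:closure}(1,2), this term has a reduct in $\Gd_y$. Its variables
come from $V_i,\dots,V_p$, so none precedes $y$.

\smallskip\noindent
\emph{Case $i=0$.} After $n_0$ head steps, $t$ has become $Ee_1\cdots e_m$ for
some $e_1,\dots,e_m$. Take fresh variables $z_1,\dots,z_m$. The term $E\vec z$
is sorted, and by Lemma~\ref{lem:head} it reaches a head variable $y'$ in at
most $n-n_0<n$ steps. By the induction hypothesis, it has a reduct
$G_1\in\Gd_{y'}$ containing no variable that precedes $y'$ in $E\vec z$.

Suppose that $y'$ occurs in $E$. Then $y'=y$. By Lemma~\ref{lem:closure}(3),
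$E$ has a reduct $E'\in\Gd_y$ with no variable preceding $y$. Now
\[
  t\rb G_0[V_1/v_1,\dots,V_p/v_p][E'/v_0],
\]
and Lemma~\ref{lem:closure}(1,2) gives the required reduct.

Suppose instead that $y'$ is one of the $z_j$. Then no variable of $E$ is free
in $G_1$, so $E$ has a closed reduct $E'$ by Lemma~\ref{lem:closure}(3). Obtain
$t^\circ$ from $t$ by replacing each variable of $E$ with a combinator of
$\Bas$. Both $t$ and $t^\circ$ reduce to $DE'V_1\cdots V_p$. By the
Church--Rosser theorem, the head variable $y$ is free in every term convertible
to $t$, so it is not a variable of $E$. Thus $t^\circ$ reaches the head
variable $y$ in $n$ steps. It is sorted and has fewer variables than $t$. The
induction hypothesis gives a reduct $G\in\Gd_y$ of $t^\circ$, containing no
variable that precedes $y$ in $t$. By Lemma~\ref{lem:closure}(1), any common
reduct of $t$ and $G$ is as required. \qed
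\end{proof}

\begin{theorem}[Guardedness]\label{thm:guarded}
Let $Y$ be a closed term over a monotone basis. If $Yx=_\beta xN$ for some
$\lambda$-term $N$, then $Yx$ has an $x$-guarded $\beta$-reduct.
\end{theorem}

\begin{proof}
Consider the sequence of head steps from $Yx$. If it were infinite, it would
give an infinite head $\beta$-reduction of a term that has a head normal form,
which is impossible~\cite[Theorem~8.3.11]{Bar84}. It cannot end in a stuck
term, because a stuck term $\beta$-reduces to an abstraction, and no
abstraction is convertible to $xN$. It therefore ends in a term headed by $x$.
As $Yx$ is sorted, Lemma~\ref{lem:sorted} applies. \qed
\end{proof}

\section{Grades Separating Guarded Terms from Turing-Type Combinators}
\label{sec:grades}

This section concerns arbitrary $\lambda$-terms. We introduce grades
(\S\ref{ssec:ticks}) and use them to prove a separation theorem
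(\S\ref{ssec:separation}).

\subsection{The Ticked Calculus}\label{ssec:ticks}

\begin{definition}[Ticked terms]
\emph{Ticked terms} are given by
$M,N::=z\mid\lambda z.M\mid MN\mid\tk M$. The relation $\st$ is the closure
under all contexts of the rules
\[
  (\tk^a(\lambda z.M))\,N\;\to\;M[\tk N/z]\qquad(a\geq0).
\]
The $\lambda$-term $|M|$ is obtained from $M$ by deleting its ticks.
\end{definition}

Every ticked step erases to a $\beta$-step, and every $\beta$-step from $|M|$
lifts to a ticked step from $M$. The rules are left-linear and do not overlap,
since each left-hand side has exactly one application node, at its root, and
different rules have different numbers of ticks. They thus form an orthogonal
combinatory reduction system, and every such system is confluent~\cite{KOR93}.

\begin{definition}[Grades]
Fix a free variable $x$. The \emph{grade} of an occurrence of $x$ in a ticked
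term $M$ is the number of ticks immediately above it. Let $g(M)$ be the minimum
of these grades, or $\infty$ if $x$ does not occur. If $|M|$ is $x$-guarded,
let $\gamma(M)$ be the finite set of the grades of its guards.
\end{definition}

\begin{example}
With $\omega=\lambda z.(\tk x)(zz)$, we have
\[
  Y_{\mathrm{C}}x\st\omega\omega\st(\tk x)((\tk\omega)(\tk\omega)).
\]
From then on ticks accumulate on $\omega$, and every $x$ keeps grade~$1$. With
$A=\lambda zf.f(zzf)$, we have instead
\[
  AA(\tk^kx)\rt(\tk^{k+1}x)((\tk A)(\tk A)(\tk^{k+1}x)),
\]
so each unfolding of $Y_{\mathrm{T}}$ raises the grade.
\end{example}

\begin{lemma}\label{lem:grades}
\begin{enumerate}
\item If $M\rt M'$, then $g(M')\geq g(M)$.
\item If $A$ is closed, $A(\tk^jx)\rt M$, and $|M|$ has the form $xN$, then
  $g(M)\geq j+1$.
\item If $|M|$ is $x$-guarded and $M\rt M'$, then
  $\gamma(M')\subseteq\gamma(M)$.
\end{enumerate}
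\end{lemma}

\begin{proof}
(1) After one step, every occurrence of $x$ is a copy of an earlier occurrence,
together with the ticks immediately above it.

(2) Until a step is performed at the root, the term has the form $A'(\tk^jx)$
with $A'$ closed, so its erasure is not of the form $xN$. Hence a root step
occurs. The first one produces $Q[\tk^{j+1}x/z]$, where $x$ does not occur in
$Q$. All grades in this term are at least $j+1$, and we conclude by~(1).

(3) The term $|M'|$ is $x$-guarded by Lemma~\ref{lem:closure}(1), so it
suffices to consider one step. Every abstraction of $M'$ is a residual of an
abstraction $L$ of $M$. Since $|L|=\lambda\vec u.\,x\vec N$, a redex inside $L$
lies inside one of the arguments of the guard. Contracting any other redex
affects a surviving copy of $L$ at most by substituting for a variable other
than $x$, and by adding ticks above $L$. In neither case does the path from the
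root of $L$ to its guard change. So the guard keeps its grade. \qed
\end{proof}

\subsection{The Separation Theorem}\label{ssec:separation}

The argument does not require the same closed term to reappear at each
unfolding, so we state it for sequences.

\begin{definition}[Reducing sequences]
A sequence $(\Theta_k)_{k\geq0}$ of closed $\lambda$-terms is \emph{reducing}
if for every $k$ there is $r_k\geq1$ with
$\Theta_kx\rb x^{r_k}(\Theta_{k+1}x)$.
\end{definition}

A fixed-point combinator of Turing type gives a constant reducing sequence.

\begin{theorem}[Separation]\label{thm:separation}
If $(\Theta_k)_{k\geq0}$ is a reducing sequence, then $\Theta_0x$ is not
$\beta$-convertible to an $x$-guarded term.
\end{theorem}

\begin{proof}
Suppose that it is. Put $\rho_k=r_0+\dots+r_{k-1}$, so that
$\Theta_0x\rb x^{\rho_k}(\Theta_kx)$. By the Church--Rosser theorem and
Lemma~\ref{lem:closure}(1), $x^{\rho_k}(\Theta_kx)$ has an $x$-guarded reduct.
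This reduct has the form $x^{\rho_k}(G_k)$, where $\Theta_kx\rb G_k$, and its
subterm $G_k$ is $x$-guarded.

\smallskip\noindent
\emph{A reduct with low guards.} Lift $\Theta_0x\rb G_0$ to a ticked reduction
$\Theta_0x\rt H_0$. Choose $k$ greater than every element of $\gamma(H_0)$.

\smallskip\noindent
\emph{A reduct with high guards.} We show by induction on $l$ that
\[
  \Theta_0x\rt C_l[A_l(\tk^{j_l}x)],
\]
where $C_l$ is a ticked context without abstractions, $|A_l|=\Theta_l$, and
$j_l\geq l$. For $l=0$ the reduction is empty. For the inductive step, lift
$\Theta_lx\rb x^{r_l}(\Theta_{l+1}x)$ to a ticked reduction from
$A_l(\tk^{j_l}x)$. Its result has the form $C'[A_{l+1}(\tk^{j_{l+1}}x)]$ with
no abstraction in $C'$, and $j_{l+1}\geq j_l+1$ by Lemma~\ref{lem:grades}(2).

Now lift $\Theta_kx\rb G_k$ to $A_k(\tk^{j_k}x)\rt H$, and put $H_1=C_k[H]$.
Then $\Theta_0x\rt H_1$, and $|H_1|$ is $x$-guarded. All abstractions of $H_1$
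lie in $H$, and $g(H)\geq k$ by Lemma~\ref{lem:grades}(1). So every element of
$\gamma(H_1)$ is at least $k$.

\smallskip\noindent
\emph{Confluence.} Let $H_2$ be a common ticked reduct of $H_0$ and $H_1$. By
Lemma~\ref{lem:grades}(3),
\[
  \gamma(H_2)\subseteq\gamma(H_0)\cap\gamma(H_1)=\varnothing.
\]
Since $|H_2|$ is $x$-guarded and has no guard, it has no abstraction. It is
therefore the normal form of $\Theta_0x$. As
$\Theta_0x\rb x^{\rho_l}(\Theta_lx)$, this normal form contains at least
$\rho_l\geq l$ occurrences of $x$ for every $l$, which is absurd. \qed
\end{proof}

Since $Y_{\mathrm{C}}x$ reduces to the $x$-guarded term
$(\lambda z.x(zz))(\lambda z.x(zz))$, we obtain a strengthening of the
classical fact that $Y_{\mathrm{C}}\neq_\beta Y_{\mathrm{T}}$.

\begin{corollary}
Curry's combinator is not $\beta$-convertible to any fixed-point combinator of
Turing type.
\end{corollary}

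\section{Bases Admitting a Combinator of Turing Type}\label{sec:bases}

We now assemble the impossibility result (\S\ref{ssec:necessary}), and then
examine how little permutation suffices to escape it (\S\ref{ssec:optimal}).

\subsection{Permutation Is Necessary}\label{ssec:necessary}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $Y$ be a closed term over a monotone basis, and suppose $Y=_\beta\Theta$
with $\Theta$ of Turing type. Then $Yx=_\beta x(\Theta x)$, so $Yx$ has an
$x$-guarded reduct by Theorem~\ref{thm:guarded}. This reduct is convertible to
$\Theta x$, contradicting Theorem~\ref{thm:separation}. \qed
\end{proof}

The same proof applies to the first term of any reducing sequence. Since weak
reductions are $\beta$-reductions, Imamura's question has a negative answer.

\begin{corollary}
There are no closed $\{\cB,\cW,\cI,\cK\}$-term $\Theta$ and integer $r\geq1$
such that $\Theta x\rb x^r(\Theta x)$. In particular, no closed
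$\{\cB,\cW,\cI\}$-term $\Theta$ satisfies $\Theta x\rw x(\Theta x)$.
\end{corollary}

\subsection{On the Optimality of the Monotonicity Hypothesis}
\label{ssec:optimal}

Our positive results use Turing's construction in the following form.

\begin{lemma}\label{lem:turing}
Suppose $\cB,\cW\in\Bas$, and let $F$ be a closed $\Bas$-term with
$FNx\rw x(Nx)$ for all closed $\Bas$-terms $N$. Then some closed $\Bas$-term
$\Theta$ satisfies $\Theta x\rw x(\Theta x)$.
\end{lemma}

\begin{proof}
Put $\omega=\cW(\cB F)$ and $\Theta=\omega\omega$. Then
$\Theta\sw\cB F\omega\omega\sw F\Theta$. \qed
\end{proof}

\begin{corollary}
A subset of $\{\cB,\cC,\cI,\cK,\cW\}$ containing $\cB$ has a fixed-point
combinator iff it contains $\cW$. It has one of Turing type iff it contains
both $\cW$ and $\cC$.
\end{corollary}

\begin{proof}
Without $\cW$, every bound variable of $Yx$ occurs at most once, so $Yx$ has a
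normal form and cannot be convertible to $x(Yx)$. With $\cW$, use
Example~\ref{ex:statman}. Without $\cC$, Theorem~\ref{thm:main} applies. With
both, apply Lemma~\ref{lem:turing} to $F=\cB\cW(\cC\cB)$, for which
$FNx\rw\cC\cB Nxx\sw\cB xNx\sw x(Nx)$. \qed
\end{proof}

When erasure is available, any affine permuting combinator can take the place
of $\cC$.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\Bas$ contain $\cB$, $\cW$ and $\cK$, and suppose that each of its members
is monotone or affine. The following are equivalent.
\begin{enumerate}
\item Some member of $\Bas$ is permuting.
\item Some closed $\Bas$-term $\Theta$ satisfies $\Theta x\rw x(\Theta x)$.
\item Some closed $\Bas$-term is $\beta$-convertible to a fixed-point
  combinator of Turing type.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:main}. Assume
(1), and let $Pz_1\cdots z_n\to R$ be a permuting rule, which is then affine.
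Write $I=\cW\cK$, so that $Ia\rw a$.

\smallskip\noindent
\emph{Moving a closed term across a variable.} For each closed $N$ we construct
a closed $T_N$ with $T_Ny\rw yN$. Let $z_jz_i$ be the first pair of consecutive
leaves of $R$ with $i<j$. The leaves before $z_j$ are distinct, have indices
smaller than $j$, and differ from $z_i$.

We choose closed terms $c_1,\dots,c_{j-1}$ by descending from $R$ towards
$z_j$. If the current subterm is $z_lR_1\cdots R_s$ with $z_j$ in $R_{q+1}$,
put $c_l=\cK^q(I)$ and continue with $R_{q+1}$. Observe that
\[
  c_lR_1\cdots R_s\rw R_{q+1}R_{q+2}\cdots R_s.
\]
Each variable is assigned at most once, since $P$ is affine. These
substitutions make $R$ reduce to $z_jU_1\cdots U_m$, where the leaves of
$U_1,\dots,U_m$ are those following $z_j$ in $R$, in the same order. Thus
$m\geq1$ and $U_1=z_iV_1\cdots V_p$ for some $V_1,\dots,V_p$. Put
$c_i=\cK^p(N)$, and let the remaining $c_l$ be $I$.

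Let $Q=\cB((\cB\cK)^{m-1}(I))$. Then $Qyu_1\rw\cK^{m-1}(yu_1)$, so
$Qyu_1\cdots u_m\rw yu_1$. Define
\[
  T_N=\cW^{\,n-j}\bigl(\cB(Pc_1\cdots c_{j-1})Q\bigr).
\]
For suitable terms $U_2',\dots,U_m'$ we obtain
\[
  T_Ny\rw Pc_1\cdots c_{j-1}(Qy)\underbrace{y\cdots y}_{n-j}
  \rw Qy\,N\,U_2'\cdots U_m'\rw yN.
\]

\smallskip\noindent
\emph{Abstracting over $N$.} For every closed one-hole context $\mathcal{D}$
over $\Bas$, define
\[
  F_{[\,]}=I,\qquad
  F_{X\mathcal{D}}=\cB XF_{\mathcal{D}},\qquad
  F_{\mathcal{D}X}=\cB T_XF_{\mathcal{D}}.
\]
By induction, $F_{\mathcal{D}}N\rw\mathcal{D}[N]$. The parameter $N$ is used
exactly once in $T_N$, so $\cW(\cB T_N\cB)=\mathcal{D}[N]$ for a closed context
$\mathcal{D}$ independent of $N$. For this context,
\[
  F_{\mathcal{D}}Nx\rw\cB T_N\cB xx\sw T_N(\cB x)x\rw\cB xNx\sw x(Nx).
\]
Lemma~\ref{lem:turing} now gives (2). \qed
\end{proof}

\begin{remark}\label{rem:limit}
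The hypothesis on $\Bas$ cannot simply be dropped. The combinator
$Pab\to ab(ab)$ is permuting in our sense, but is convertible to $\cB\cM$. By
Theorem~\ref{thm:main}, adding it to $\{\cB,\cW,\cK\}$ produces no fixed-point
combinator of Turing type.
\end{remark}

\section{Conclusion}

Over a monotone basis, finitely many $\beta$-steps suffice to place the
argument of a fixed-point combinator at the head of every remaining
abstraction. A combinator of Turing type has to keep passing that argument to a
closed term. Grades show that conversion cannot remove this difference, so
permutation is necessary for unfolding by reduction.

\subsubsection{Further Work.}

A full answer to Imamura's general question must handle bases lacking $\cB$,
$\cW$ or $\cK$, as well as rules that both permute and duplicate. For the
latter, Remark~\ref{rem:limit} shows that a descent in the leaf word is not a
sufficient criterion. Extending Theorem~\ref{thm:main} to
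$\beta\eta$-conversion would also need a further argument, since
$\eta$-expansion creates unguarded abstractions.

\end{document}
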